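\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\folio}{\mathsf{folio}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\excl}{\mathbf{excl}}
\newcommand{\obs}{\mathbf{obs}}

\title{$k$-apices of minor-closed graph classes:\\ how the obstructions depend on the class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\mathcal{G}$ be a minor-closed class whose excluded minors have at most $s$ vertices, and let $\mathcal{A}_k(\mathcal{G})$ consist of the graphs that are at most $k$ vertex deletions away from $\mathcal{G}$. We prove that the obstructions of $\mathcal{A}_k(\mathcal{G})$ have order at most $2^{\poly(k)\cdot 2^{\poly(s)}}$, where neither polynomial depends on $\mathcal{G}$. The bound of Sau, Stamoulis, and Thilikos is a tower of height four in $k$ and eight in $s$. Our main step shows that an obstruction of treewidth $w$ has order $2^{\poly(w+k+s)}$, which is optimal up to the polynomial. If $\mathcal{G}$ has bounded treewidth and excludes $K_{h+1}$, with $h\ge2$, the bound becomes $\mathcal{O}_{\mathcal{G}}(k^h)$, and this degree is optimal for every $h$.
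\end{abstract}

\section{Introduction}

A graph class $\mathcal{G}$ is \emph{minor-closed} when it contains all minors of its members. It is then determined by the set $\obs(\mathcal{G})$ of minor-minimal graphs outside it, its \emph{obstructions}. For a set $\F$ of graphs, $\excl(\F)$ is the class of graphs with no minor in $\F$.

\subsection{Obstruction sets}

Robertson and Seymour \cite{RS20} proved that $\obs(\mathcal{G})$ is always finite. Their proof gives no bound on its members, so bounds have been sought for one family of classes at a time. Examples are the results of Lagergren \cite{Lag} for treewidth and pathwidth, and of Houdaigoui and Kawarabayashi \cite{HK} for surfaces.

\subsection{Apices of minor-closed classes}

A graph is a \emph{$k$-apex} of $\mathcal{G}$ if deleting at most $k$ of its vertices puts it in $\mathcal{G}$. These graphs form a minor-closed class $\mathcal{A}_k(\mathcal{G})$, and we write
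\[\F^{(k)}=\obs(\mathcal{A}_k(\excl(\F))).\]
Adler, Grohe, and Kreutzer \cite{AGK} showed that $\F^{(k)}$ is computable from $\F$ and $k$. When $\F$ contains a planar graph, Fomin, Lokshtanov, Misra, and Saurabh \cite{FLMS} bounded the order of its members by a polynomial in $k$ whose degree is an unspecified function of $\F$. Explicit degrees are known in special cases, such as four for outerplanar graphs \cite{DJW}. The degree cannot be uniform: for the graphs of treewidth at most $\eta$ it is at least $\eta+1$ \cite{GGHS}. See \cite{GJLS} for the corresponding barrier in kernelization.

The first bound valid for every $\F$ is due to Sau, Stamoulis, and Thilikos \cite{SST}. Let $s$ bound the order of the graphs in $\F$. Their bound is four-fold exponential in a polynomial of $k$, and two-fold if $\F$ contains an apex graph. In $s$ it is a tower of height eight that involves the function $f_{\mathsf{ul}}$ of the Unique Linkage Theorem.

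Two of their ingredients have since been improved. Gorsky, Seweryn, and Wiederrecht \cite{GSW} made the cost of finding a homogeneous wall polynomial. Cavallaro, Gorsky, Kreutzer, Thilikos, and Wiederrecht \cite{CGKTW} proved that $f_{\mathsf{ul}}$ is single-exponential. Inserting these results into \cite{SST} shortens the tower in $k$. The eight levels in $s$ remain, because they come from counting representatives of boundaried graphs.

\subsection{Our bounds}

From now on $\F$ is a finite non-empty set of non-empty graphs, each with at most $s$ vertices, and $s\ge5$. Each occurrence of $\poly$ stands for a polynomial that does not depend on $\F$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a function $f\colon\mathbb{N}^2\to\mathbb{N}$ such that every graph in $\F^{(k)}$ has at most $f(s,k)$ vertices. Moreover, $f(s,k)=2^{\poly(k)\cdot2^{\poly(s)}}$.
\end{theorem}

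The core of the proof is the passage from treewidth to order. In \cite{SST} this step costs two exponentials in the treewidth and eight in $s$.

\begin{theorem}\label{thm:width}
A graph in $\F^{(k)}$ of treewidth less than $w$ has at most $2^{\poly(w+k+s)}$ vertices.
\end{theorem}

When $\F$ contains a planar graph, the same tool gives the optimal degree in $k$. Let $c$ be the number of non-isomorphic components of the disconnected members of $\F$. Thus $c=0$ if all members are connected.

\begin{theorem}\label{thm:degree}
If $\F$ contains a planar graph, $h\ge2$, and $K_{h+1}\notin\excl(\F)$, then every graph in $\F^{(k)}$ has at most $2^{\poly(s+c)}\cdot(k+1)^h$ vertices.
\end{theorem}

We compare these bounds with the following example, which appears in \cite{GGHS} for the graphs of treewidth less than $h$.

\begin{proposition}\label{prop:lower}
If $\excl(\F)$ contains all graphs of treewidth less than $h$ but not $K_{h+1}$, then some graph in $\F^{(k)}$ has at least $\binom{k+h}{h}$ vertices and treewidth at most $k+h$.
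\end{proposition}

Taking $\F=\{K_{h+1}\}$ and $k=h$ shows that Theorem~\ref{thm:width} is optimal up to the polynomial. The degree in Theorem~\ref{thm:degree} is optimal as well. For each $\eta\ge1$, the largest obstruction for the $k$-apices of the graphs of treewidth at most $\eta$ has $\Theta_\eta(k^{\eta+1})$ vertices. For outerplanar graphs the bound improves to $\mathcal{O}(k^3)$.

\subsection{Proof outline}

We keep the two stages of \cite{SST}.

\paragraph{Bounding the treewidth.}
We find an irrelevant vertex in a homogeneous flat wall. Colouring each flap by its folio, as in \cite{SST}, requires doubly exponentially many colours. We colour it by individual small minors instead (compare \cite[Section~11]{CGKTW}), and we show that the irrelevant vertex theorem of \cite{BST} still applies. We also fix how solutions meet one given solution, which keeps the degree in $k$ absolute.

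\paragraph{Bounding the order.}
A large graph of small treewidth has a long chain of small separations, or it branches a great deal. We shorten long chains by pumping, following Lagergren \cite{Lag}, but we track single rooted minors rather than equivalence classes. Branching is what causes the second exponential in the usual argument. We show that it produces many deep dead ends, and that every linkage can be rerouted to avoid most of them.

\paragraph{The degree in $k$.}
We count the edges that leave a solution $X$. Most of them can be associated with $h-1$ vertices of $X$. An expansion argument in the style of Thomass\'e \cite{Tho} allows only $\mathcal{O}_{\F}(k)$ edges for each such set.

\section{Preliminaries}

\subsection{Basic definitions}

Graphs are finite and simple. For a vertex set $Q$, we write $N(Q)$ for the set of vertices outside $Q$ with a neighbour in $Q$. A \emph{model} of $H$ consists of disjoint connected \emph{branch sets}, one for each vertex of $H$, with an edge between two of them for each edge of $H$. It contains a \emph{pruned model}, that is, a minimal subgraph consisting of a tree in each branch set and one \emph{connecting edge} for each edge of $H$. A \emph{linkage} is a set of vertex-disjoint paths.

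A set $S$ is a \emph{hitting set} of $G$ if $G-S\in\excl(\F)$. If $G\in\F^{(k)}$, its smallest hitting sets have size $k+1$. After deleting one vertex or edge, or contracting one edge, they have size exactly $k$.

The next lemma is the usual construction of a protrusion decomposition \cite{FLMS}.

\begin{lemma}\label{lem:decomp}
Let $\tw(J)<w$, $Z\subseteq V(J)$, and $r>0$. There is a set $U\subseteq V(J)$ with $|U|\le2w|Z|/r$ such that:
\begin{enumerate}
\item each component of $J-U$ has fewer than $r$ vertices of $Z$ and at most $2w$ neighbours;
\item each non-empty set $Y$ that is the neighbourhood of a component can be assigned a vertex $u(Y)\in Y$, so that no vertex is assigned more than $4^w$ sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Process a rooted tree decomposition from the leaves up. Mark a node if its subtree contains at least $r$ vertices of $Z$ that do not occur in the subtree of an already marked node. Then close the marked set under lowest common ancestors, which at most doubles it. Let $U$ be the union of the marked bags.

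Each component of $J-U$ has fewer than $r$ vertices of $Z$. Its neighbours lie in the bags of at most two marked nodes, one being the nearest marked ancestor of the other. Turning all these neighbourhoods into cliques therefore gives a graph on $U$ of treewidth less than $2w$. Order $U$ so that every vertex has fewer than $2w$ later neighbours in this graph, and let $u(Y)$ be the first vertex of $Y$.
\end{proof}

\subsection{Folios}

A \emph{labelled graph} has distinct labels on some of its vertices. A labelled graph $\pi$ is a \emph{rooted minor} of $R$ if it has a model in $R$ with two properties. The branch set of each labelled vertex contains the vertex of $R$ with the same label, and no other labelled vertex of $R$ is used. We let $\folio(R)$ be the set of rooted minors of $R$ with at most $s$ unlabelled vertices. With $t$ labels available, there are at most $2^{(t+s)^2}$ such graphs up to isomorphism.

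\begin{observation}\label{obs:trace}
Let $G=R\cup O$, where $R$ and $O$ share only labelled vertices of $R$. Every model in $G$ of a graph $H$ with at most $s$ vertices has a \emph{trace} $\pi\in\folio(R)$ with the following property. If $R$ is replaced by any labelled graph with $\pi$ in its folio, then $H$ is still a minor, even after deleting the labelled vertices whose labels are not in $\pi$.
\end{observation}

To obtain $\pi$, intersect the branch sets with $R$. Split the resulting components into connected sets with at most one labelled vertex each, splitting only those with several. A component without a labelled vertex is a whole branch set, so there are at most $s$ of these. The same argument applies to the members of $\folio(G)$, provided that every labelled vertex of $G$ in $R$ is labelled in $R$.

\subsection{Flat walls}

This subsection is used only in Section~\ref{sec:tw}. We follow the terminology of \cite[Section~2]{SST} and \cite{SSTflat}.

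The \emph{compass} of a \emph{flatness pair} $(W,\R)$ is a connected graph drawn in a disk as a union of \emph{flaps}. A flap meets the others only in its \emph{base}, which has at most three vertices. We call its remaining vertices its \emph{interior}. The \emph{influence} of a cycle of $W$ consists of the flaps that contain an edge of the cycle and the flaps \emph{internal} to it. For a wall, these terms refer to its perimeter. We use three facts from these papers.

\begin{itemize}
\item[(W1)] Every wall $W'\subseteq W$ has a \emph{$W'$-tilt}. This is a flatness pair with the same internal bricks and internal flaps as $W'$, whose compass lies in the union of the influence of $W'$. Tilts of \emph{regular} pairs are regular.
\item[(W2)] No flap contains edges of two disjoint cycles of $W$. A wall of height $\mathcal{O}(x\sqrt{l})$ suffices to contain $l$ subwalls of height $x$ with vertex-disjoint influences \cite[Section~3.1]{SST}.
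\item[(W3)] In a regular pair, the edges of $W$ in a flap, if any, form a path or a subdivided claw that meets the base exactly in its ends.
\end{itemize}

\begin{proposition}[\cite{Chu,KK,SSTflat}]\label{prop:flat}
If $G$ has no $K_s$-minor, $r\ge3$ is odd, and $\tw(G)\ge2^{\mathcal{O}(s^2\log s)}\cdot r$, then there is a set $A$ of at most $s$ vertices such that $G-A$ has a regular flatness pair of height $r$.
\end{proposition}

Let $(W,\R)$ be a flatness pair of $G-A$, and fix a counter-clockwise numbering of each base. The \emph{$A$-augmented flap} of $F$ is $G[A\cup V(F)]$, with $A$ and the base labelled.

The next statement is a special case of a theorem of Baste, Sau, and Thilikos \cite{BST}, in the form given in \cite[Section~3.2]{SST}. There the height is $\mathcal{O}(f_{\mathsf{ul}}(16s+12s^2)^3)$, and $f_{\mathsf{ul}}(p)=2^{\poly(p)}$ by \cite{CGKTW}.

\begin{proposition}\label{prop:irr}
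There is an odd integer $z=2^{\poly(s)}$, $z\ge7$, with the following property. Let $|A|\le s$, and let $(W,\R)$ be a regular flatness pair of $G-A$ of height $z$. Suppose that all internal bricks have the same set of isomorphism types of $A$-augmented flaps in their influence. Let $K$ be the compass of a tilt of the central $3$-subwall of $W$. Then every minor of $G$ with at most $s$ vertices is a minor of $G-V(K)$.
\end{proposition}

We need only the following planar consequence of \cite[Theorem~1.1]{GSW}.

\begin{proposition}\label{prop:hom}
Let $J$ be a connected plane graph whose outer cycle is the perimeter of a wall $W$, and let each vertex carry a subset of $q$ colours. A height of $\mathcal{O}(q^4r^6)$ for $W$ guarantees an $r$-wall $W_1\subseteq W$ with this property: every colour that occurs on or inside an internal brick of $W_1$ occurs strictly inside the perimeter of every $5$-subwall of $W_1$.
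\end{proposition}

\section{Bounding the treewidth}\label{sec:tw}

This section proves the following lemma.

\begin{lemma}\label{lem:tw}
There is a function $f_1\colon\mathbb{N}^2\to\mathbb{N}$ with the following property. Let $X$ be a hitting set of $G$ with $|X|\le k+1$, and let $\X$ be a set of at most two subsets of $X$. If $\tw(G-X)\ge f_1(s,k)$, then there is a vertex $v\notin X$ such that every hitting set $S$ of $G-v$ with $|S|\le k$ and $S\cap X\in\X$ is a hitting set of $G$. Moreover, $f_1(s,k)=\poly(k)\cdot2^{\poly(s)}$.
\end{lemma}

\subsection{Sketches of flaps}

Let $(W,\R)$ be a regular flatness pair of $G-A$, where $|A|\le s$. An \emph{$A$-sketch} of a flap $F$ is a labelled graph obtained from its $A$-augmented flap by deleting interior vertices and contracting edges between interior vertices, subject to two conditions.
\begin{itemize}
\item It has $\mathcal{O}(s^2)$ interior vertices, with the constant given by the proof of Lemma~\ref{lem:sketch}.
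\item If two or three base vertices have neighbours in a common component of the interior of $F$, the same holds in the sketch.
\end{itemize}
There are $2^{\mathcal{O}(s^4)}$ sketches up to isomorphism.

Replacing flaps by sketches produces a minor of $G$. It does not change any edge whose ends are both apices or base vertices, so each new augmented flap is exactly the chosen sketch. By (W3) and the second condition, $W$ can be rerouted inside each replaced flap through the same base vertices. The same drawing therefore gives a regular flatness pair of the new graph, with the same influences.

\begin{lemma}\label{lem:sketch}
Every flap has an $A$-sketch. If $H$ is a minor of $G$ with at most $s$ vertices, then there are $\mathcal{O}(s^2)$ \emph{special} flaps, each with a prescribed sketch, such that $H$ remains a minor when any flaps are replaced by sketches, provided that special flaps receive the prescribed ones.
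\end{lemma}

\begin{proof}
Take a pruned model of $H$. Call a vertex of it a \emph{key} if it is an end of a connecting edge, has degree other than two in its tree, or is adjacent in the model to a vertex of $A$. There are $\mathcal{O}(s^2)$ keys. A flap is special if its interior contains a key.

The trees meet the interior of a flap in connected \emph{pieces}. A piece without a key is a path joining two base vertices, and there are at most two of these because the trees are acyclic. So each flap has $\mathcal{O}(s^2)$ pieces.

Partition each component of the interior that contains a piece into connected sets with one piece each, and contract these sets. Among the other components, keep one for each neighbourhood in the base, contracted to a vertex, and delete the rest. The result is a sketch in which the model persists. Starting from no pieces gives a sketch of any flap.

In a flap that is not special, the pieces only join pairs of base vertices. Any two such pairs intersect, so all pieces belong to one branch set. Every sketch provides the same connections.
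\end{proof}

\subsection{Finding an irrelevant vertex}

\begin{proof}[Proof of Lemma~\ref{lem:tw}]
The graph $G-X$ has no $K_s$-minor. Proposition~\ref{prop:flat} gives a set $A_0$ with $|A_0|\le s$ and a regular flatness pair of $G-(X\cup A_0)$. We refine it in three steps, and check the required height at the end.

\emph{Step 1: few apices survive.}
By (W1) and (W2), we can take more than $(k+1+s)^2(k+1+s^2)$ tilts with disjoint compasses. Call a pair of vertices of $X\cup A_0$ \emph{light} if fewer than $k+1+s^2$ of these compasses are adjacent to both. Some tilt $(W,\R)$ has a compass that is adjacent to no light pair. Let $A_1$ be the set of vertices of $X\cup A_0$ with a neighbour in this compass. Then $(W,\R)$ is also a flatness pair of $G-A_1$.

If $S$ is a hitting set of some $G-v$ and $|S|\le k$, then $|A_1\setminus S|<s$. Otherwise, disjoint compasses avoiding $S\cup\{v\}$ would join all pairs among $s$ vertices of $A_1\setminus S$, giving a $K_s$-minor. Let $\mathcal{A}$ consist of the sets $A_1\setminus(X'\cup A')$ of size less than $s$, where $X'\in\X$ and $A'\subseteq A_0$. Then $|\mathcal{A}|\le2^{s+1}$.

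\emph{Step 2: homogeneity.}
Give each flap the colour $(A,\pi)$ whenever $A\in\mathcal{A}$ and $\pi$ is one of its $A$-sketches. There are $q=2^{\poly(s)}$ colours. Form the plane graph consisting of all base vertices and one vertex for each flap, adjacent to its base and carrying its colours. By regularity and (W3), $W$ corresponds to a wall whose perimeter bounds this graph.

Apply Proposition~\ref{prop:hom}. We get a wall $W_1\subseteq W$ and a set $I$ of colours with two properties. All colours in the influence of an internal brick of $W_1$ belong to $I$, and every $5$-subwall of $W_1$ has an internal flap of each colour in $I$. Let $v$ be a central vertex of $W_1$.

\emph{Step 3: an undisturbed annulus.}
This step follows \cite[Section~3.2]{SST}. Let $z$ be as in Proposition~\ref{prop:irr}, and let $g=\mathcal{O}(q+s^2)$ be a sufficiently large odd number. For $0\le j\le k$, take the middle vertical path of $W_1$ and the vertical paths at distance $g(2jz+t)$ from it, for $1\le t\le(z-1)/2$. Take horizontal paths in the same way. These paths determine a $z$-wall $W^j$. A height of $\mathcal{O}((k+1)gz)$ for $W_1$ keeps all these walls away from its perimeter.

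Let $E_j$ be the vertex set of the influence of $W^j$. Let $I_j$ be the vertex set of the flaps internal to the central $3$-subwall of $W^j$. By (W2),
\[v\in I_0\subseteq E_0\subseteq I_1\subseteq\dots\subseteq I_k\subseteq E_k.\]

Now let $S$ be a hitting set of $G-v$ with $|S|\le k$ and $S\cap X\in\X$. Suppose that $G-S$ has a minor $H\in\F$. Choose $j$ such that $S$ avoids $E_j\setminus I_j$. Put $A=A_1\setminus S\in\mathcal{A}$ and $G_1=G-(S\setminus I_j)$. Then $H$ is a minor of $G_1$, and a $W^j$-tilt gives a regular flatness pair of $G_1-A$. Apply Lemma~\ref{lem:sketch} to this pair.

By the choice of $g$, each brick of $W^j$ encloses more disjoint $5$-subwalls of $W_1$ than there are colours and special flaps together. So in each internal brick we can choose, for every colour $(A,\pi)\in I$, a separate non-special flap of that colour, and replace it by $\pi$. Replace the special internal flaps as prescribed, and all other internal flaps by arbitrary $A$-sketches.

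The resulting graph $G'$ contains $H$ as a minor. In every internal brick, the augmented flaps are exactly the graphs $\pi$ with $(A,\pi)\in I$. By Proposition~\ref{prop:irr}, $H$ remains a minor of $G'$ after deleting the flaps internal to the central $3$-subwall. Hence $H$ is a minor of $G_1-I_j$, which is a subgraph of $G-v-S$. This is a contradiction.

The height of $W_1$ is $(k+1)2^{\poly(s)}$. Proposition~\ref{prop:hom}, Step~1, and Proposition~\ref{prop:flat} keep the required treewidth within $\poly(k)\cdot2^{\poly(s)}$.
\end{proof}

\section{From treewidth to order}\label{sec:order}

Fix a graph $G$, a set $P\subseteq V(G)$, and $\beta\in\mathbb{N}$. Let $G'$ arise from $G$ by deleting a vertex of $P$, deleting an edge with an end in $P$, or contracting an edge of $G[P]$. A contracted vertex counts as a vertex of $P$. We call $G'$ \emph{safe} if, for every hitting set $S$ of $G'$ with $|S\cap P|\le\beta$, there is a hitting set $S^*$ of $G$ with
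\[|S^*|\le|S|\qquad\text{and}\qquad S^*\setminus P=S\setminus P.\]
A vertex $v\in P$ is \emph{reducible} if both of the following hold.
\begin{itemize}
\item[(R1)] $G-e$ is safe for every edge $e$ between $v$ and $N(P)$.
\item[(R2)] $G-v$ is safe, or $G/e$ is safe for some edge $e$ of $G[P]$ at $v$.
\end{itemize}

All three theorems rest on the next lemma.

\begin{lemma}\label{lem:reduce}
There is a function $f_2\colon\mathbb{N}^4\to\mathbb{N}$ such that if $\tw(G[P])<w$ and $|N(P)|\le b$, then fewer than $f_2(s,w,b,\beta)$ vertices of $P$ are not reducible. Moreover, $f_2(s,w,b,\beta)=2^{\poly(s+w+b+\beta)}$.
\end{lemma}

We prove it in Sections~\ref{sec:chains} and~\ref{sec:ends}. There we call a number \emph{moderate} if it is at most $2^{\poly(s+w+b+\beta)}$. Let $B=N(P)$, and let $Z$ be the set of vertices of $P$ that are not reducible. For $Q\subseteq P$, its \emph{weight} is $|Q\cap Z|$, and $\partial Q=N(Q)\cap P$.

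Let $R(Q)$ be the graph on $Q\cup\partial Q\cup B$ whose edges are those with an end in $Q$, and in which $\partial Q\cup B$ is labelled. Thus $G=R(Q)\cup(G-Q)$. If $|\partial Q|\le4w$, there are at most $\ell=2^{(4w+b+s)^2}$ possible members of its folio.

\subsection{Chains are short}\label{sec:chains}

A \emph{chain of order $r$} is a sequence $Q_0\subseteq Q_1\subseteq\dots\subseteq Q_m$ of subsets of $P$, with strictly increasing weights and $|\partial Q_i|\le r$. It is \emph{linked} if $G[P]$ has $r$ disjoint paths from $\partial Q_0$ to $\partial Q_m$, called \emph{lanes}, with this property: for each $i$, each lane meets $\partial Q_i$ in exactly one vertex, runs inside $Q_i$ before that vertex, and runs outside $Q_i$ after it.

\begin{lemma}\label{lem:chain}
There is a moderate $\lambda$ such that every chain of order $4w$ has fewer than $\lambda$ sets.
\end{lemma}

\begin{proof}
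Put $m=(\ell^2+1)^{\beta+1}$ and $\lambda=(m+1)^{4w+1}$, and suppose that there is a chain with $\lambda$ sets.

\emph{Finding a linked chain.}
We show by induction on $r$ that a chain of order $r$ with $(m+1)^{r+1}$ sets yields a linked chain of order at most $r$ with $m+1$ sets. This is trivial for $r=0$. Otherwise, split the chain into blocks of $m+1$ consecutive sets.

Let $Q$ and $Q'$ be the first and last sets of a block. If $G[P]-Q$ has $r$ disjoint paths from $\partial Q$ to $\partial Q'$, then each meets every boundary in the block, necessarily once, and the block is linked. If not, Menger's theorem gives a separator $Y$ with $|Y|<r$. Add to $Q$ the vertices reachable from $\partial Q\setminus Y$ in $G[P]-Q-Y$. The resulting set lies between $Q$ and $Q'$, and its boundary lies in $Y$. So if no block is linked, we obtain a chain of order $r-1$ with $(m+1)^r$ sets, and induction applies.

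\emph{Few indices change a folio.}
Let $Q_0,\dots,Q_m$ be linked. Put $R_i=R(Q_i)$, labelling each vertex of $\partial Q_i$ by its lane. For $i<j$, call $j$ \emph{quiet for $i$} if
\[\folio(R_j-S_0)=\folio(R_{j-1}-S_0)\qquad\text{for all }S_0\subseteq V(R_i).\]
We claim that, for fixed $i$, at most $\ell^2$ indices $j>i$ are not quiet.

For $\pi\in\folio(R_i)$ and $j\ge i$, obtain $R_j^\pi$ from $R_j$ by replacing $R_i$ with $\pi$. Labelled vertices of $R_i$ absent from $\pi$ are deleted. Observation~\ref{obs:trace} gives
\[\folio(R_j-S_0)=\bigcup_{\pi\in\folio(R_i-S_0)}\folio(R_j^\pi).\]
Extending branch sets along the lanes shows that $\folio(R_j^\pi)$ is non-decreasing in $j$. It therefore changes at most $\ell$ times for each $\pi$, which proves the claim.

Let $I_0=\{0\}$. Obtain $I_{t+1}$ from $I_t$ by adding every index that is not quiet for some smaller member of $I_t$. Then $|I_t|\le(\ell^2+1)^t$, so there is an index $j\in\{1,\dots,m\}\setminus I_{\beta+1}$. Choose $v\in Z\cap(Q_j\setminus Q_{j-1})$. We show that $v$ is reducible, which is a contradiction.

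\emph{The exchange.}
Let $G'$ be one of the following graphs:
\begin{itemize}
\item $G-e$, for an edge $e$ between $v$ and $B$;
\item $G-v$, if $v$ is on no lane;
\item $G/vu$, if $v$ is on a lane and $u$ is its successor there.
\end{itemize}
Apply the same operation to $R_j$ to obtain $R'$. Then $G'=R'\cup(G-Q_j)$. The graph $R'$ contains $R_{j-1}$ as a subgraph, and the lanes continue in $R'$ up to its labelled vertices.

Let $S$ be a hitting set of $G'$ with $|S\cap P|\le\beta$. Let $p_t$ be the largest member of $I_t$ below $j$. For some $t\in\{0,\dots,\beta\}$, the set $S$ avoids $V(R_{p_{t+1}})\setminus V(R_{p_t})$. Put $i=p_t$, $p=p_{t+1}$, and $S_0=S\cap V(R_i)$. All indices from $p+1$ to $j$ are quiet for $i$, so
\[\folio(R_j-S_0)=\folio(R_p-S_0).\]

Let $D$ be the set of lanes that contain a vertex of $S$ in $V(R')\setminus V(R_p)$. Let $S_1$ consist of $S_0$ and the vertices of $\partial Q_j$ on these lanes. Then $|S_1|\le|S\cap V(R')|$. Every $\pi\in\folio(R_j-S_1)$ belongs to $\folio(R_p-S_0)$ and has no label in $D$. Extending its model along the lanes outside $D$ shows that $\pi\in\folio(R'-S)$.

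By Observation~\ref{obs:trace}, $S^*=(S\setminus V(R'))\cup S_1$ is a hitting set of $G$. It is no larger than $S$ and agrees with $S$ outside $P$. Hence $G'$ is safe.
\end{proof}

\subsection{Dead ends are irrelevant}\label{sec:ends}

Let $Q$ be a connected set in a graph $J$. A subset $D\subseteq Q$ is \emph{$\omega$-deep in $Q$} if there are sets
\[Q=Q^0\supseteq Q^1\supseteq\dots\supseteq Q^\omega=D\]
and connected sets $C_j\subseteq Q^{j-1}\setminus Q^j$, for $1\le j\le\omega$, such that every vertex of $N_J(Q^{j-1})$ has a neighbour in $C_j$. We call the sets $C_j$ \emph{collars}. The proof of the next lemma is postponed to Section~\ref{sec:linkage}.

\begin{lemma}\label{lem:linkage}
There is a function $f_3\colon\mathbb{N}^2\to\mathbb{N}$ with the following property. Let $Q_1,\dots,Q_n$ be disjoint connected sets in a graph $J$, each with at most $\omega$ neighbours, and let $D_i$ be $\omega$-deep in $Q_i$. For every linkage of $p$ paths with no end in any $Q_i$, there is a linkage with the same pairs of ends that meets at most $f_3(p,\omega)$ of the sets $D_i$. Moreover, $f_3(p,\omega)=p^\omega\cdot2^{\mathcal{O}(\omega^2\log\omega)}$.
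\end{lemma}

A \emph{region} is a connected set $Q\subseteq P$ with $|\partial Q|\le2w$. The absence of long chains lets us find regions with deep subsets.

\begin{lemma}\label{lem:split}
For every moderate $\nu$ there is a moderate $\gamma$ such that the following holds. Let $Q$ be a region or the set $P$, and let its weight be $n\ge\gamma$.
\begin{enumerate}
\item $Q$ contains $\nu$ disjoint regions, each of weight at least $n/\gamma$.
\item If $Q$ is a region, it contains a region of weight at least $n/\gamma$ and, disjoint from it, a connected set in which every vertex of $\partial Q$ has a neighbour.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\nu\ge2w(\lambda+1)$.

(1) Apply Lemma~\ref{lem:decomp} to $G[P]$ and $Z\cap Q$, with $r=n/(8w\nu)$. Then $|U|\le16w^2\nu$. Components of $G[P]-U$ that meet $Z$ and have the same neighbourhood give a chain when added one at a time. Hence at most $\lambda(4^w|U|+1)$ components meet $Z$. Let $\gamma=4\lambda(4^w\cdot16w^2\nu+1)$.

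At most $n/4$ vertices of $Z\cap Q$ lie in $U$, and at most $n/4$ lie in components with fewer than $n/\gamma$ of them. A component that meets $Q$ without being contained in it has a vertex of $\partial Q$. Such components account for at most $2wr\le n/4$ vertices of $Z\cap Q$. The remaining vertices, at least $n/4$ of them, occupy at least $n/(4r)\ge\nu$ components. These are the required regions.

(2) Choose a non-empty set $T\subseteq Q$ of size at most $2w$ that contains a neighbour of each vertex of $\partial Q$. At least $2w\lambda$ regions from (1) avoid $T$. If deleting one of them leaves $T$ in a single component of $G[Q]$, we are done.

Otherwise, $\lambda$ of them, say $Q_1,\dots,Q_\lambda$, separate the same two vertices $t,t'\in T$ in $G[Q]$. Number them in the order in which a path from $t$ to $t'$ first meets them. Let $K_i$ be the component of $G[Q]-Q_i$ containing $t$.

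Let $i<j$. Then $Q_i\subseteq K_j$. Also $Q_j\not\subseteq K_i$, since otherwise the last of $Q_i,Q_j$ met by the path would connect $t'$ to $K_j$ or $K_i$, respectively. Hence $K_i\cup Q_i\subseteq K_j$. The sets $Q\setminus K_i$ are therefore nested and have distinct weights. The boundary of $Q\setminus K_i$ lies in $\partial Q_i\cup\partial Q$, so these sets form a chain of order $4w$. This contradicts Lemma~\ref{lem:chain}.
\end{proof}

\begin{lemma}\label{lem:irrregion}
There is a moderate $\gamma'$ such that if $Q$ is a region or the set $P$, of weight $n\ge\gamma'$, then $Q$ contains a region $D$ of weight at least $n/\gamma'$ with $\folio(R(Q)-D)=\folio(R(Q))$.
\end{lemma}

\begin{proof}
Let $\pi\in\folio(R(Q))$, and take a pruned model of $\pi$ that keeps its labelled vertices. Let $Y$ consist of these vertices, the ends of the connecting edges, and the vertices of degree other than two in the trees. For some $p=\poly(s+w+b)$, we have $|Y|\le p$, and the rest of the model is a linkage of at most $p$ paths in $G[Q]-Y$. Any linkage of $G[Q]-Y$ with the same pairs of ends gives another model of $\pi$.

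Apply Lemma~\ref{lem:split} with $\nu=\ell\cdot(3p+f_3(p,2w))+1$, and put $\gamma'=\gamma^{2w+1}$. Part (1) gives disjoint regions $Q_1,\dots,Q_\nu\subseteq Q$. Using part (2) $2w$ times in each $Q_i$ gives a region $D_i$ of weight at least $n/\gamma'$ that is $2w$-deep in $Q_i$, as a subset of $G[P]$.

For each $\pi$, discard the at most $3p$ regions $Q_i$ that contain a vertex of $Y$ or an end of the linkage. Apply Lemma~\ref{lem:linkage} in $G[Q]-Y$ to the others. We obtain a model of $\pi$ that meets at most $3p+f_3(p,2w)$ sets $D_i$. Some $D_i$ is avoided by all these models.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Suppose that $|Z|\ge(\gamma')^{\beta+1}$, which is a moderate number. Lemma~\ref{lem:irrregion} gives sets $P=D_0\supseteq D_1\supseteq\dots\supseteq D_{\beta+1}$ and a vertex $v\in Z\cap D_{\beta+1}$, such that deleting $D_{t+1}$ preserves the folio of $R(D_t)$.

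Let $S$ be a vertex set with $|S\cap P|\le\beta$. It avoids some $D_t\setminus D_{t+1}$. Consider a model of a member of $\F$ in $G-S$. Its trace on $R(D_t)$ uses no label of $S$ and can be realised in $R(D_t)-D_{t+1}$. By Observation~\ref{obs:trace}, there is a model in $G-S-v$. So $G-v$ is safe, and so is $G-e$ for every edge $e$ at $v$. This contradicts $v\in Z$.
\end{proof}

\subsection{Bounding the order of an obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Take $P=V(G)$, $b=0$, and $\beta=k$. No proper minor of $G\in\F^{(k)}$ is safe, so no vertex is reducible. Lemma~\ref{lem:reduce} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\in\F^{(k)}$, and let $X$ be a hitting set of size $k+1$. For each edge $e$ of $G-X$, choose hitting sets $S_e$ of $G-e$ and $S'_e$ of $G/e$, both of size $k$. The \emph{type} of $e$ is $\{S_e\cap X,S'_e\cap X\}$. For each isolated vertex $v$ of $G-X$, choose a hitting set $S_v$ of $G-v$ of size $k$. The type of $v$ is $\{S_v\cap X\}$. There are at most $4^{k+1}$ types.

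Fix a type $\X$. Call a graph containing $X$ \emph{hard} if it has no hitting set $S$ with $|S|\le k$ and $S\cap X\in\X$. A graph that is not hard stays so when edges are deleted, vertices outside $X$ are deleted, or edges outside $X$ are contracted.

Starting from the hard graph $G$, delete vertices and contract edges outside $X$ for as long as the graph stays hard. Call the result $G_\X$. By Lemma~\ref{lem:tw}, $\tw(G_\X-X)<f_1(s,k)$. With $P=V(G_\X)\setminus X$ and $\beta=k$, no vertex of $P$ satisfies (R2). Hence $|P|<K$, where
\[K=f_2(s,f_1(s,k),k+1,k)=2^{\poly(k)\cdot2^{\poly(s)}}.\]

Let $e$ have type $\X$. Neither $G-e$ nor $G/e$ is hard, so $G_\X$ cannot be obtained from either of them by the above operations. Thus the ends of $e$ lie in two different branch sets of $G_\X$, and $e$ is the only edge between these sets. So at most $K^2$ edges have type $\X$. An isolated vertex of type $\X$ cannot be deleted, so there are at most $K$ of them. Altogether,
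\[|V(G)|\le k+1+4^{k+1}(2K^2+K).\qedhere\]
\end{proof}

\section{Proof of Lemma~\ref{lem:linkage}}\label{sec:linkage}

Among the linkages with the prescribed pairs of ends, choose $M$ so that it meets as few sets $D_i$ as possible. Subject to this, let it have as few \emph{outer} edges as possible, where an edge is outer if it does not have both ends in the same $Q_i$. From now on we consider only the indices $i$ for which $M$ meets $D_i$, and we assume that there are more than $f_3(p,\omega)$ of them.

The \emph{segments} of $Q_i$ are the maximal subpaths of $M$ inside $Q_i$. There are at most $\omega$ of them, because each uses two edges of $M$ into $N(Q_i)$. A \emph{rung} is a path in $J[Q_i]$ that joins two different segments and has no inner vertex on $M$. Rerouting $M$ along rungs adds no outer edge and meets no new set $D_i$.

\subsection{Arranging the segments in series}

An \emph{array} is a table of pairwise disjoint subpaths of $M$ with two properties.
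\begin{itemize}
\item The entries of each column lie on one path of $M$, in the order of the rows or its reverse.
\item Each row has its own index $i$, and its entries contain all vertices of $M$ in $Q_i$.
\end{itemize}

\paragraph{Finding an array.}
A rung cannot join two segments on the same path of $M$, since it would give a shortcut that omits an outer edge.

Consider four rungs in different sets $Q_i$ between two paths of $M$. Let their ends be $a_1,\dots,a_4$ and $b_1,\dots,b_4$, in order along the two paths. Suppose that $a_1,a_2,a_3,a_4$ are joined to $b_2,b_1,b_4,b_3$, or to $b_3,b_4,b_1,b_2$. In both cases we can use the four rungs in place of the subpaths $a_1a_2$, $a_3a_4$, $b_1b_2$, and $b_3b_4$. This preserves the pairs of ends and omits an outer edge, which is impossible.

So $n$ such rungs define a permutation that avoids the patterns $2143$ and $3412$. These are the skew-merged permutations of \cite{Sta}; we need only that they have a monotone subsequence of length at least $n/8$. To see this for even $n$, cut the plot of the permutation at both medians. Opposite quadrants have equal size. One of the south-west and north-east quadrants is increasing, and one of the other two is decreasing. Hence there is a monotone subsequence of length $n/4$.

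Since $J[Q_i]$ is connected, its segments can be numbered so that each one after the first has a rung to an earlier one. Record the number of segments, the path of $M$ containing each, and the earlier segment chosen for each. There are at most $\omega(p\omega)^\omega$ records, and we keep the most frequent one. Now apply the preceding paragraph once for each chosen rung. We lose a factor of at most $8^\omega$ and obtain an array with at most $\omega$ columns, whose rows list the segments of the remaining sets $Q_i$.

\paragraph{Separating the columns.}
Split an array with $r\le\omega$ columns into \emph{blocks} of $2\cdot\omega!+1$ consecutive rows. The \emph{hull} of a column in a block is the smallest subpath of $M$ containing its entries. A block is \emph{clean} if its hulls are pairwise disjoint. If $r=1$, every block is clean.

Suppose that no block is clean. In each block, the components of the union of the hulls partition the columns into fewer than $r$ classes. Keep the $n'$ blocks with the most frequent partition, losing a factor of at most $r^r$.

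The hulls of one column in different blocks are disjoint intervals. So any two columns give fewer than $2n'$ intersecting pairs of hulls. Hence we can select $n'/(2r^2+1)$ blocks such that hulls from different selected blocks are disjoint. Each selected block becomes one row of a new array. Its entries are the components of the union of its hulls, and its index is that of its first row. The new array has fewer columns.

There are fewer than $\omega$ such rounds, and each loses a factor of $2^{\mathcal{O}(\omega\log\omega)}$. So a suitable $f_3(p,\omega)=p^\omega2^{\mathcal{O}(\omega^2\log\omega)}$ guarantees a clean block.

\subsection{The rerouting}

Let the clean block have $r\le\omega$ hulls, oriented in the order of the rows. Choose one vertex in every entry of every odd row. These vertices cut the hulls into $\omega!$ consecutive \emph{stages}, each consisting of $r$ paths and containing one even row.

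Fix a stage, and let $Q_i$ belong to its even row. Let $J'$ be the subgraph of $J$ induced by $Q_i$ and the $r$ paths. The ends of these paths lie outside $Q_i$. We claim that $J'-D_i$ has $r$ disjoint paths from the first vertices of the stage to its last vertices.

Otherwise, a set $Y$ of fewer than $r$ vertices separates them in $J'-D_i$. One of the $r$ paths avoids $Y$, so it meets $D_i$. One of the $\omega$ disjoint collars, say $C_j$, also avoids $Y$. Take the vertex of this path just before it first enters $Q^{j-1}$, and the vertex just after it last leaves $Q^{j-1}$. Both have a neighbour in $C_j$. Passing through $C_j$ gives a path across the stage that avoids $Y\cup D_i$, a contradiction.

Each stage thus has an alternative linkage, which permutes the $r$ hulls. Among the $\omega!+1$ prefix products of these permutations, two are equal. So a non-empty run of consecutive stages has the identity as its product. Use the alternative linkages in this run.

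The graphs $J'$ meet each other and the rest of $M$ only in the chosen vertices. We therefore obtain a linkage with the same pairs of ends. It avoids $D_i$ for every stage in the run and meets no new such set. This contradicts the choice of $M$.\qed

\section{Classes of bounded treewidth}

We now prove Theorem~\ref{thm:degree}. Since $\F$ contains a planar graph, all graphs in $\excl(\F)$ have treewidth less than some $w=\poly(s)$ \cite{CC}. We may assume that $h<s$. Fix $G\in\F^{(k)}$. In this section, $\kappa,\kappa_1,\kappa_2,\kappa_3$ denote numbers bounded by $2^{\poly(s+c)}$.

\subsection{Hitting sets are locally small}

Put $\beta_0=4swc$.

\begin{lemma}\label{lem:budget}
There is a hitting set $X$ of $G$, of size at most $\poly(s+c)\cdot(k+1)$, with the following property. Let $G'$ arise by deleting an edge, deleting a vertex outside $X$, or contracting an edge outside $X$. If $S$ is a hitting set of $G'$ with $|S|\le k$, then every $P\subseteq V(G')\setminus X$ satisfies
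\[|S\cap P|\le|N(P)\setminus S|+\beta_0.\]
\end{lemma}

\begin{proof}
Call a component $C$ of a disconnected member of $\F$ \emph{frequent} if $G$ has $k+1+2\beta_0$ disjoint models of $C$. Start with a hitting set of size $k+1$. For each $C$ that is not frequent, add a set meeting all remaining models of $C$. Since the remaining graph has treewidth less than $w$, such a set needs at most $w(k+1+2\beta_0)$ vertices \cite{RS5}. This defines $X$.

The graph $J=G'-S$ has treewidth less than $w$, and it has $2\beta_0$ disjoint models of each frequent $C$. For each such $C$, apply Lemma~\ref{lem:decomp} to one vertex from each model, with $r=4wc$. Let $Y$ be the union of the resulting sets, so $|Y|\le\beta_0$. At least $\beta_0$ models of $C$ avoid $Y$, and hence at least $s$ components of $J-Y$ contain $C$ as a minor.

We claim that $S'=(S\setminus P)\cup N(P)\cup Y$ is a hitting set of $G'$. The graph $G'-S'$ is a subgraph of the disjoint union of $J-Y$ and $G'[P]$, both of which lie in $\excl(\F)$. So a member of $\F$ that is a minor of it is disconnected, and its components placed in $G'[P]$ are frequent. We can move these to unused components of $J-Y$, contradicting $J\in\excl(\F)$. Thus $|S'|\ge k\ge|S|$, which gives the inequality.
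\end{proof}

Fix this set $X$, and put $G_0=G-X$, $b=2w+h$, and $\kappa=f_2(s,w,b,b+\beta_0)$. For each edge $e$ between $X$ and $G_0$, fix a hitting set $S_e$ of $G-e$ of size $k$. It contains neither end of $e$.

\begin{lemma}\label{lem:local}
Let $P\subseteq V(G_0)$.
\begin{enumerate}
\item If $|N(P)|\le b$, then $|P|<\kappa$.
\item Let $B$ be disjoint from $P$, with $|B|\le b$. Then fewer than $\kappa$ vertices of $P$ are joined to $B\cap X$ by an edge $e$ with $N(P)\setminus B\subseteq S_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, Lemma~\ref{lem:budget} shows that the relevant hitting sets have at most $b+\beta_0$ vertices in $P$. In (1), no vertex of $P$ can therefore satisfy (R2). In (2), the vertices in question violate (R1) in the graph $G-(N(P)\setminus B)$. Now apply Lemma~\ref{lem:reduce}.
\end{proof}

\subsection{Counting the edges that leave $X$}

For $A\subseteq X$, an \emph{$A$-family} is a set of pairs $(T,e)$ with the following properties.
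\begin{itemize}
\item The sets $T$ are disjoint connected subsets of $V(G_0)$, each adjacent to every vertex of $A$.
\item The edge $e$ joins $A$ to $T$, and $S_e\cap A=\emptyset$.
\end{itemize}
Let $\mu_j$ be the maximum size of an $A$-family with $|A|=j$, or zero if there is none. The edges from a vertex $x\in X$ to $G_0$ form an $\{x\}$-family, with singletons as the sets $T$. So there are at most $|X|\mu_1$ edges between $X$ and $G_0$.

\begin{lemma}\label{lem:top}
$\mu_{h-1}\le\kappa_1|X|$.
\end{lemma}

\begin{proof}
Take an $A$-family of size $m\ge k+h^2+2$, with $|A|=h-1$. We first note the following.
\begin{itemize}
\item[$(*)$] For each pair $(T,e)$, the other sets of the family that avoid $S_e$ lie in distinct components of $G-S_e-A$.
\end{itemize}
Otherwise, take a shortest path between two of them. It meets no third one, so the others can be used to join all pairs in $A$. The two sets and the path supply two more branch sets, and $G-e-S_e$ has a $K_{h+1}$-minor.

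Fix one pair $(T_0,e_0)$ and put $U=(X\cup S_{e_0})\setminus A$. By $(*)$, there is a set $\C$ of at least $m-k-1$ components of $G-A-U$, each containing a set of the family. For $Y\subseteq U$, let $\C(Y)$ consist of the members of $\C$ whose neighbours lie in $Y\cup A$.

Put $q=h+\beta_0+3$, and choose $Y$ to maximise $|\C(Y)|-q|Y|$. Then $|\C(Y)|\ge|\C|-q|U|$, and every $Y'\subseteq Y$ has neighbours in at least $q|Y'|$ members of $\C(Y)$. Let $P$ be the union of $\C(Y)$.

Consider a pair $(T,e)$ with $T\subseteq P$, and put $Y'=Y\setminus S_e$. By $(*)$, each vertex of $Y'$ is adjacent to at most one member of $\C(Y)$ that avoids $S_e$ and does not contain $T$. With Lemma~\ref{lem:budget}, this gives
\[(q-1)|Y'|-1\le|S_e\cap P|\le|Y'|+h-1+\beta_0.\]
Hence $Y'=\emptyset$, so $N(P)\setminus A\subseteq S_e$. Lemma~\ref{lem:local}(2) now gives $|\C(Y)|<\kappa$. Therefore $m\le\kappa+q|U|+k+1$, and $|U|\le2|X|$.
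\end{proof}

\begin{lemma}\label{lem:step}
For $1\le j\le h-2$, we have $\mu_j\le\kappa_2|X|(\mu_{j+1}+1)$.
\end{lemma}

\begin{proof}
Take an $A$-family of size $m$, with $|A|=j$. Apply Lemma~\ref{lem:decomp} to $G_0$ and the ends in $G_0$ of the edges of the family, with $r$ to be chosen later. Discard the at most $|U|\le2wm/r$ pairs whose set meets $U$. Each remaining pair $(T,e)$ has $T$ inside a component $C$ of $G_0-U$.

Call the pair \emph{exposed} if $C$ has a neighbour $x\in X\setminus(A\cup S_e)$. For fixed $x$, choosing one such pair in each component gives an $(A\cup\{x\})$-family of pairs $(C,e)$. So at most $r|X|\mu_{j+1}$ pairs are exposed. Call the remaining pairs \emph{hidden}. By Lemma~\ref{lem:local}(2), each component holds fewer than $\kappa$ hidden pairs.

Let $P_Y$ be the union of the components whose neighbourhood in $G_0$ is $Y$. Let $\sigma_Y$ be the maximum of $|(N(P_Y)\cap X)\setminus(A\cup S_e)|$ over the hidden pairs in $P_Y$, or zero if there are none.

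\emph{Claim: $P_Y$ holds at most $\kappa_3(\sigma_Y+1)$ hidden pairs.}

View each component $C$ of $P_Y$, with its edges to $A\cup Y$, as a graph in which $A\cup Y$ is labelled. Put $\rho=2(\sigma_Y+b)+\beta_0+s^2+1$. For each of the at most $2^{(b+s)^2}$ possible folio members $\pi$, mark $\rho$ components whose folio contains $\pi$, or all of them if there are fewer. It suffices to show that every hidden pair $(T,e)$ lies in a marked component.

Suppose that its component $C$ is unmarked. Take a pruned model of a member of $\F$ in $G-S_e$. At most $\sigma_Y+b$ neighbours of $P_Y$ lie outside $S_e$. So, by Lemma~\ref{lem:budget}, $S_e$ meets at most $\sigma_Y+b+\beta_0$ components of $P_Y$.

The model meets at most $s^2+\sigma_Y+b$ of these components. Indeed, at most $s^2$ contain a whole tree or an end of a connecting edge. Each of the others joins two neighbours of $P_Y$ within the forest formed by the trees.

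Since the pair is hidden, all neighbours of $C$ outside $A\cup Y$ lie in $S_e$. The trace of the model on $C$ belongs to the folios of $\rho$ marked components, and one of them avoids both $S_e$ and the model. Moving the trace there gives a model in $G-e-S_e$, a contradiction. This proves the claim.

For $Y\ne\emptyset$, the set $P_Y\cup\{u(Y)\}$ is connected. Pair it with an edge attaining $\sigma_Y$. For each $x\in X$, the sets for which $x$ is counted in $\sigma_Y$ split into at most $4^w$ families for $A\cup\{x\}$, each with distinct vertices $u(Y)$. Hence $\sum_{Y\ne\emptyset}\sigma_Y\le4^w|X|\mu_{j+1}$. Also $\sigma_\emptyset\le|X|$, and there are at most $4^w|U|+1$ sets $Y$. Altogether,
\[m\le|U|+r|X|\mu_{j+1}+\kappa_3\bigl(4^w|X|\mu_{j+1}+|X|+4^w|U|+1\bigr).\]
With $r=4w(1+4^w\kappa_3)$, the terms containing $|U|$ sum to at most $m/2$, and the lemma follows.
\end{proof}

\subsection{The upper and lower bounds}

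\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By Lemmas~\ref{lem:top} and~\ref{lem:step},
\[|N(X)|\le|X|\mu_1\le2^{\poly(s+c)}(k+1)^h.\]
Apply Lemma~\ref{lem:decomp} to $G_0$ with $Z=N(X)$ and $r=1$. Then $|U|\le2w|N(X)|$, and no component of $G_0-U$ has a neighbour in $X$. Group the components by their neighbourhood. There are at most $4^w|U|+1$ groups, and each has fewer than $\kappa$ vertices by Lemma~\ref{lem:local}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take a clique $X$ on $k+h$ vertices. For each $h$-subset $A\subseteq X$, add a vertex $v_A$ with neighbourhood $A$. The resulting graph $G$ has treewidth at most $k+h$, and deleting any $k$ vertices leaves a copy of $K_{h+1}$. So $G$ has a minor $G^*\in\F^{(k)}$.

The graph $G-v_A-(X\setminus A)$ has treewidth less than $h$, so $G^*$ is not a minor of $G-v_A$. Since the neighbourhood of $v_A$ is a clique, $v_A$ could be removed from any branch set with more than one vertex. Hence every $v_A$ forms a branch set of $G^*$ by itself.
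\end{proof}

\section{Concluding remarks}

The natural target is the bound $(k+2)^{\poly(s)}$ for every $\F$. Proposition~\ref{prop:lower} shows that the exponent must grow with $s$, and Theorem~\ref{thm:degree} reaches the target when $\F$ contains a planar graph and all its members are connected. We do not prove it in general. When $\F$ has no planar member, Theorem~\ref{thm:main} is exponential in a polynomial of $k$, and its dependence on $s$ is one exponential above the lower bound.

That extra exponential enters only through the treewidth bound of Lemma~\ref{lem:tw}. The function $f_{\mathsf{ul}}$ is known to be exponential (see \cite{CGKTW}), so a better linkage theorem will not remove it. One way forward would be a version of Lemma~\ref{lem:reduce} that is polynomial in $w$, with degree $\poly(s+k)$, when $G[P]$ has no $K_s$-minor.

\end{document}
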